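\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Tb}{\overline{T}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{The smallest conductor of a Picard curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Picard curve over $\QQ$ has conductor at least $2^6 3^5=15552$, and that exactly one curve attains this value. Bouw, Koutsianas, Sijsling and Wewers determined the minimum $2^6 3^6$ for special Picard curves and expected it to be the minimum in general. Our result disproves this expectation.
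\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Picard curve} over $\QQ$ is a smooth projective curve $Y$ of genus $3$ which over $\overline{\QQ}$ is a cyclic triple cover of $\PP^1$. It is \emph{special} if it is a twist of $y^3=x^4-1$. By \cite[Section 1]{BKSW}, all other Picard curves over $\QQ$ can be written as
\begin{equation}\label{eq:picard}
  Y:\; y^3=f(x),\qquad f\in\QQ[x]\text{ monic and separable of degree }4. \tag{$\ast$}
\end{equation}
We are interested in how small the conductor $N_Y=\prod_p p^{f_p}$ can be.

B\"orner, Bouw and Wewers \cite{BBW} classified the stable reductions of Picard curves and proved that $f_3\geq 4$. The smallest conductor they found was $2^63^6=46656$, for $y^3=x^4-1$, and they asked whether this is the minimum. Bouw, Koutsianas, Sijsling and Wewers \cite[Section 5.1]{BKSW} proved that it is the minimum among special curves. They expected the same for all Picard curves. Their evidence was a database of several thousand curves with at most two bad primes, which extends the list of Malmskog and Rasmussen \cite{MR}. Upper bounds for the conductor of cyclic covers have since been obtained in considerable generality \cite{OSS}, but to our knowledge the minimum has remained unknown.

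\bigskip
We determine it. Theorem \ref{thm:main} says that \emph{every Picard curve over $\QQ$ satisfies $N_Y\geq 2^63^5=15552$, with equality precisely for the curve}
\begin{equation}\label{eq:min}
  y^3=x(x-8)(x^2+38x-125). \tag{$\ast\ast$}
\end{equation}
This curve has bad reduction at $2$, $3$ and $5$, but its Jacobian has good reduction at $5$. Such primes are the main obstacle to a lower bound: the conductor does not control the bad primes of the curve, so one cannot simply solve finitely many $S$-unit equations. We work mostly with the Galois representations of the Jacobian instead. No automorphy or Riemann hypothesis is assumed.

Section \ref{sec:galois} collects the facts on these representations that we need. In Section \ref{sec:small} we compute the conductor of \eqref{eq:min}, and give a second curve with conductor below $2^63^6$, namely $3^511^2=29403$. We do not claim that there are no others below $2^63^6$.

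The lower bound is organized by the reduction at $3$. Section \ref{sec:ord} deals with reduction of positive $3$-rank. In the spirit of Ribet's lemma \cite{Ribet}, we move a lattice in the $3$-adic representation in a direction singled out by the prime $3$ until it stops being Galois stable. Class field theory shows that the failure of stability forces the curve to be \eqref{eq:min}. The next case, in Section \ref{sec:three}, leads to the quartic field of discriminant $189$, and a descent over this field excludes it. In Section \ref{sec:six} we use the point on a curve $y^2=x^3+k$ given by the invariants of $f$, which also appears in work of Laga and Shnidman \cite{LS} on Ceresa cycles. It must be a torsion point, and the bitangents of the resulting curves are too wildly ramified.

\subsection*{Notations and conventions}

Let $\zeta$ be a primitive third root of unity, $K=\QQ(\zeta)$, $\lambda=\sqrt{-3}$ and $\OO=\ZZ_3[\zeta]$. We write $\Gamma_F$ for the absolute Galois group of $F$, $\kappa$ for the $3$-adic cyclotomic character, and $d_A$ for the discriminant of an \'etale $\QQ$-algebra $A$.

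Put $K_0=\QQ_3^{\rm nr}$ and $K_1=K_0(\lambda)$. The valuations $v$ and $w=2v$ on $\overline{\QQ}_3$ are normalized by $v(3)=w(\lambda)=1$. We fix decomposition, inertia and wild inertia groups $D\supset I\supset I^+$ at $3$, and put $I_K=I\cap\Gamma_K$. Ramification groups $I^u$ and breaks refer to the upper numbering of $\QQ_3$. We use the following facts freely. An element of $K_1$ congruent to $1$ modulo $\lambda$ is a cube if and only if it is congruent to $1$ modulo $\lambda^3$. If $n\in\QQ_3^\times$ is not a cube, then $K_1(\sqrt[3]{n})$ has break $1/2$ if $3\mid v(n)$, and break $3/2$ otherwise.

\section{Galois representations of Picard curves}\label{sec:galois}

Until Section \ref{sec:final}, the curve $Y$ is given by \eqref{eq:picard}. We denote the roots of $f$ by $\alpha_1,\dots,\alpha_4$ and its discriminant by $\Delta$, and we put $A=\QQ[x]/(f)$. The automorphism $\sigma:y\mapsto\zeta y$ makes $\ZZ[\zeta]$ act on the Jacobian $J$. Then $V=V_3J$ has dimension $3$ over $\QQ_3(\zeta)$, and $\Gamma_\QQ$ acts on it semilinearly.

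\subsection{Lattices and determinants}\label{sec:lattices}

For a quartic \'etale algebra $A'$, let $\St(A')=\FF_3^4/\FF_3$ be its permutation module divided by the diagonal. The classes of the divisors $(\alpha_i,0)-\infty$ give the usual isomorphism $J[\lambda]\cong\St(A)$.

The Weil pairing has the form $\operatorname{Tr}(h(\cdot,\cdot)/\lambda)$ for a Hermitian form $h$ on $V$, linear in the first variable, for which $T_3J$ is self-dual. We have $h(\gamma x,\gamma y)=\kappa(\gamma)h(x,y)$ if $\gamma\in\Gamma_K$, and $h(\gamma x,\gamma y)=-\kappa(\gamma)\overline{h(x,y)}$ otherwise. Both multipliers are $1$ modulo $3$.

So if $T\subset V$ is a self-dual $\Gamma_\QQ$-stable $\OO$-lattice, then $\Gamma_\QQ$ acts by isometries on the ternary quadratic space $\Tb=T/\lambda T$. The isometry group is $S_4\times\{\pm1\}$, where $S_4$ permutes the four isotropic lines. Hence $\Tb$ is the twist of $\St(A')$ by a character of order at most $2$, where $A'$ is the algebra defined by these lines. For $T=T_3J$ we have $A'=A$. Indeed, the monodromy of the family \eqref{eq:picard} permutes the roots arbitrarily and preserves the form, which determines the form up to sign.

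For $b\in K^\times$ let $E_b$ be the elliptic curve $u^2=y^3+b/4$, on which $\zeta$ acts by $y\mapsto\zeta y$. Let $\eta_b$ be the character of $\Gamma_K$ on its $\ell$-adic Tate module. The curve $E_1$ has conductor $27$, and $\eta_b/\eta_1$ is a character with fixed field $K(\sqrt[6]{b})$. Moreover $K(E_1[3])=K$ and $K(E_b[2])=K(\sqrt[3]{2b})$. The curve $E_\Delta$ was attached to $J$ by Fit\'e and Pedret \cite[Theorem 1.3]{FP}. We include a proof of the relation that we use.

\begin{lemma}\label{lem:det}
Let $\ell\in\{2,3\}$. The determinant of $\Gamma_K$ on the $\ZZ_\ell[\zeta]$-module $T_\ell J$ is $\eta_\Delta$ times the cyclotomic character. Its reduction modulo $\ell$ has fixed field $K(\sqrt[3]{2\Delta})$ if $\ell=2$, and $K(\sqrt[6]{\Delta})$ if $\ell=3$.
\end{lemma}

\begin{proof}
The determinant is a character of the fundamental group of the space of monic separable quartics over $K$. The abelianized geometric fundamental group is generated by a loop around $\Delta=0$. This loop acts by the monodromy of a cusp $y^3=x^2$, which has order $6$. So the determinant is the product of a fixed character of $\Gamma_K$ and a fixed power of the sextic Kummer character of $\Delta$.

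To identify it, take $f=(x^2-b\tau^6/4)(x+1)(x+1+\tau^3)$ over $K((\tau))$. Here $\Delta$ is $b$ times a sixth power. The stable reduction is a chain of the three curves $y^3=u^2-b/4$, $y^3=x^2(x+1)^2$ and $y^3=u(u+1)$. The determinant is therefore $\eta_b\overline{\eta}_1\eta_1$, and $\overline{\eta}_1\eta_1$ is cyclotomic.
\end{proof}

\subsection{The conductor away from $3$}

For $p\neq3$ let $m_p$ be the conductor exponent of $V$ as a $\QQ_3(\zeta)$-linear representation of an inertia group $I_p$. Then $f_p=2m_p$, so that
\[
  N_Y=3^{f_3}M^2,\qquad M=\prod_{p\neq 3}p^{m_p}.
\]
Reduction modulo $\lambda$ preserves the Swan conductor at $p$ and does not lower the dimension of the invariants. The conductor exponent of $\St(A')$ is $v_p(d_{A'})$. Consequently
\begin{equation}\label{eq:disc}
  \text{the prime-to-$3$ part of $d_{A'}$ divides $M$}
\end{equation}
whenever $\Tb\cong\St(A')$ as $\Gamma_K$-modules for a stable lattice $T$. This applies to $A'=A$.

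We call two roots of $f$ a \emph{twin} at $p$, and three roots a \emph{triple}, if some $p$-adic disc contains them and no other root.

\begin{lemma}\label{lem:tame}
Let $p\neq3$, and let $f$ split over a finite extension $F$ of $\QQ_p^{\rm nr}$ with normalized valuation $\nu$. Put $e=\min\nu(\alpha_i-\alpha_j)$.
\begin{enumerate}[(a)]
\item If there is a triple, then $J$ does not have potentially good reduction.
\item Otherwise the stable reduction consists of a central component of positive genus and one elliptic tail for each twin. Let $e+d$ and $e+d'$ be the valuations of the differences within the twins, with $d$ or $d'$ equal to $0$ for a missing twin. Then the image of $\Gamma_F$ on $V$ is generated by $\operatorname{diag}(\zeta^e,\zeta^{e+2d},\zeta^{e+2d'})$.
\end{enumerate}
In particular, if $p\nmid3M$, then $f$ splits over $\QQ_p^{\rm nr}$, there is no triple, and all $v_p(\alpha_i-\alpha_j)$ are divisible by $3$.
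\end{lemma}

\begin{proof}
By \cite[Sections 4 and 5]{BW}, a semistable model is obtained over the tame cubic extension of $F$, by normalizing the model of $\PP^1$ that separates the five branch points. The cover splits over the node that cuts off a triple, which creates loops and proves (a). In (b) it is totally ramified over every node. If $f$ has Gauss valuation $n$ on a component, then a fixed generator of tame inertia acts as $\sigma^n$ on the component above it. The values of $n$ are $4e$, $4e+2d$ and $4e+2d'$.
\end{proof}

\subsection{The conductor at $3$}\label{sec:types}

Let $\Yb$ be the stable reduction at $3$. We write $f_3=\epsilon+\delta$, where $\epsilon=6-\dim H^1(\Yb,\QQ_2)^I$ and $\delta$ is the Swan conductor. If $u_1\geq u_2\geq u_3\geq 0$ are the breaks of the $\FF_4$-space $J[2]$, then
\begin{equation}\label{eq:swan}
  \delta=2(u_1+u_2+u_3).
\end{equation}
By \cite[Theorem 3.2, Lemma 3.5 and the proof of Theorem 3.6]{BBW} there are five reduction types:
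\begin{center}
\begin{tabular}{c|l|c}
type & $\Yb$ & $\epsilon$\\ \hline
(a) & smooth & $6$\\
(b) & curves of genus $2$ and $1$ meeting once & $4,6$\\
(c) & a line with three elliptic tails & $4,6$\\
(d), (e) & one elliptic component, lines, and two loops & $5,6$
\end{tabular}
\end{center}
The automorphism $\sigma$ preserves every component. It has one fixed point on each elliptic component and two on a component of genus $2$. By the Deuring--Shafarevich formula, these components have $3$-rank $0$ and $2$ respectively. (The assertions on wild ramification in \cite{BBW} that were corrected in \cite{BKSW} are not used here.)

Suppose that an element of $I\setminus I_K$ preserves an elliptic component. It conjugates $\sigma$ to $\sigma^{-1}$, so it acts nontrivially and with a fixed point. It therefore has no invariants in $H^1$ of this component.

\begin{lemma}\label{lem:wild}
\begin{enumerate}[(a)]
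\item If $\delta=0$, then $2\Delta$ is a cube in $\QQ_3$.
\item If $\delta\leq2$, then $3\mid v(\Delta)$.
\item If $f_3=4$, then $I^{3/2}$ acts trivially on $T/3T$ for every stable lattice $T\subset V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:det}, $u_1$ is at least the break of $K_1(\sqrt[3]{2\Delta})$. This gives (a) and (b). In (c), $J$ acquires good reduction over a tame extension of $K_0$, of degree $e$ say. There $T/3T$ extends to a finite flat group scheme. Fontaine's bound \cite[Th\'eor\`eme A]{Fontaine} says that its breaks over that field are at most $3e/2-1$. In our numbering they are at most $3/2-1/e$.
\end{proof}

\section{Curves of small conductor}\label{sec:small}

\subsection{Two examples}

For $s\in\QQ\setminus\{0,108\}$ consider the Picard curve
\begin{equation}\label{eq:Ys}
  Y_s:\; y^3=s(1-9x)(sx^3-9x+1).
\end{equation}
With $u=(1-9x)/(sx^3)$ we have $(y/sx^2)^3=u(u+1)$. So $Y_s$ is a triple cover of $E_1$.

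\begin{proposition}\label{prop:examples}
The curve $Y_{100}$ is isomorphic to \eqref{eq:min} and has conductor $2^63^5$. The curve $Y_{44}$ has conductor $3^511^2$.
\end{proposition}

\begin{proof}
In both cases $s\equiv\pm1\pmod 9$. Substitute $x=X/\lambda$ and $y=x(1+\lambda y_1)$ in \eqref{eq:Ys}. After dividing by $x^3$, subtracting $1$ and dividing by $\lambda^3$, the equation reduces to
\[
  y_1^3-y_1=-X\pm X^{-3}.
\]
This Artin--Schreier curve is isomorphic to $y_2^3-y_2=-X\pm X^{-1}$ and has genus $2$. The substitution is defined over $K$, so this is a component of $\Yb$ on which $I_K$ acts trivially.

Write $J\sim E_1\times B$. As $I_K$ has no invariants on $V_2E_1$, it acts trivially on $V_2B$. The nontrivial element of $I/I_K$ anticommutes with $\lambda$, so its eigenvalues on $V_2B$ are $1,1,-1,-1$. Hence $f_3=3+2=5$.

Taking $10(9x-1)$, respectively $242(9x-1)$, as new coordinate gives equations \eqref{eq:picard} with
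\begin{align*}
 s=100:&\quad f=x(x-8)(x^2+38x-125), & \Delta&=2^9\,3^{15}\,5^6,\\
 s=44:&\quad f=x(x+11^3)(x^2-605x+22^3), & \Delta&=2^{12}\,3^{15}\,11^{21}.
\end{align*}
The irrational roots are $-19\pm9\sqrt6$ and $11(55\pm9\sqrt{33})/2$. We apply Lemma \ref{lem:tame} over the splitting field $F$ of $f$ over $\QQ_p^{\rm nr}$. There are no triples, and the remaining data are
\[
\begin{array}{c|cccc}
(s,p) & (100,2) & (100,5) & (44,2) & (44,11)\\ \hline
[F:\QQ_p^{\rm nr}] & 2&1&1&2\\
(e,d,d') & (0,6,3) & (0,3,0) & (0,3,3) & (3,3,0).
\end{array}
\]
So $\Gamma_F$ always acts trivially on $V$, and $m_p=0$ in the two middle columns. In the outer columns $I_p$ acts through an involution which induces a transposition of the roots. Reducing modulo $\lambda$, we see that its eigenvalues are $1,1,-1$. Thus $m_p$ is the conductor exponent of $F$, which is $3$ for $\sqrt6$ at $2$ and $1$ for $\sqrt{33}$ at $11$.
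\end{proof}

\subsection{First restrictions}

\begin{definition}
A Picard curve over $\QQ$ is \emph{small} if it is nonspecial and $N_Y\leq 2^63^5$.
\end{definition}

A small curve satisfies $4\leq f_3\leq 8$, and $M$ is bounded as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
f_3&4&5&6&7&8\\ \hline
M\leq&13&8&4&2&1.
\end{array}
\end{equation}
We need two facts from the tables of number fields \cite{BFP,JR}. The cubic fields with $|d|\leq39$ have $d=-23$ or $-31$. There are exactly two quartic fields with $|d|\leq1944$ for which the prime-to-$3$ part of $|d|$ is at most $13$. They have $d=117$ and $d=189$, and both contain $K$.

\begin{lemma}\label{lem:quartic}
If $Y$ is small, then $f$ is reducible or $A$ is one of these two fields.
\end{lemma}

\begin{proof}
We have $v(d_A)\leq5$, with equality only if $A$ has break $3/2$. If $M>8$, then $f_3=4$, and Lemma \ref{lem:wild}(c) gives $v(d_A)\leq4$. So \eqref{eq:disc} yields $|d_A|\leq\max(3^5\cdot8,\,3^4\cdot13)=1944$.
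\end{proof}

\section{Reduction of positive $3$-rank}\label{sec:ord}

Throughout this section $Y$ is small, of type (b), (d) or (e), and $\epsilon\leq5$. We will show that $Y\cong Y_{100}$.

\subsection{An extremal lattice}

\begin{lemma}\label{lem:line}
There is a $D$-stable isotropic line in $V$ on which $I_K$ acts by $\kappa$.
\end{lemma}

\begin{proof}
Since $\Yb$ has $3$-rank $2$, the image of the specialization map $H^1(\Yb,\QQ_3)(1)\hookrightarrow V$ is a $D$-stable line over $\QQ_3(\zeta)$. It comes from the component of genus $2$ in type (b), and from the dual graph in types (d) and (e).

The elliptic component contributes nothing to $H^1(\Yb,\QQ_2)^I$, which has dimension $2$ in type (b) and $1$ in the other types. By semilinearity the $I_K$-invariants have twice this dimension. So $I_K$ acts trivially on $H^1$ of the component of genus $2$, and hence on that component, respectively on $H^1$ of the graph. It follows that $I_K$ acts on our line by $\kappa$. For $x$ on the line we get $\kappa^2h(x,x)=\kappa h(x,x)$ on $I_K$, so $h(x,x)=0$.
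\end{proof}

By Section \ref{sec:lattices}, the reduction of this line gives a root of $f$ in $\QQ_3$. As $K\not\subset\QQ_3$, Lemma \ref{lem:quartic} shows that $f$ is reducible. If $A$ is a product of two quadratic fields, then one of them is $K$, since otherwise $M\geq16$. Let $\chi$ be the character of $\Gamma_K$ with fixed field $L=K(\sqrt\Delta)$. We conclude that in all cases
\begin{equation}\label{eq:factors}
  \text{the composition factors of $\Tb$ under $\Gamma_K$ are $1,1,\chi$,}
\end{equation}
first for $T=T_3J$ and hence for every stable lattice. In particular, $\Gamma_L$ acts on $V$ through a pro-$3$ group. Write $L=KF$, where $F$ has degree at most $2$ and is unramified at $3$. Then $d_F\mid M$.

Choose a basis $e_1,e_2,e_3$ of $T_3J$ such that $e_1$ spans the line of Lemma \ref{lem:line}, $e_3$ is isotropic, $h(e_1,e_3)=1$, and $e_2$ is orthogonal to both. The group $D$ acts by upper triangular matrices, so it preserves the self-dual lattices
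\[
  T^{(n)}=\langle\lambda^{-n}e_1,\,e_2,\,\lambda^ne_3\rangle,\qquad n\geq0 .
\]
They are not all $\Gamma_\QQ$-stable. Otherwise $\OO e_1=\bigcap\lambda^nT^{(n)}$ would be stable too. Its determinant over $\ZZ_3$ would be $\kappa^2$ times a character of finite order, whereas Frobenius eigenvalues at good primes $p$ have absolute value $\sqrt p$.

After rescaling $e_1$ and $e_3$ we may therefore assume that
\begin{equation}\label{eq:extremal}
 T=\langle e_1,e_2,e_3\rangle\text{ is $\Gamma_\QQ$-stable, while }
 T'=\langle\lambda^{-1}e_1,e_2,\lambda e_3\rangle\text{ is $D$-stable but not $\Gamma_\QQ$-stable.}
\end{equation}
We write $\gamma e_j=\sum_i\gamma_{ij}e_i$, and let $l\subset\Tb$ be the line spanned by $e_1$.

\subsection{The lower bound}

\begin{lemma}\label{lem:unstable}
The line $l$ is not $\Gamma_\QQ$-stable.
\end{lemma}

\begin{proof}
Suppose that it is. Then $\Lambda=\langle e_1,e_2,\lambda e_3\rangle$ and its dual $\Lambda^\vee=\langle\lambda^{-1}e_1,e_2,e_3\rangle$ are stable. The plane $\Lambda^\vee/\Lambda$ contains the stable line $T/\Lambda$. Since $\gamma_{11}\equiv\gamma_{33}\pmod\lambda$, the characters on this line and on the quotient differ by the character of $K$. So the extension has a class
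\[
  n\in H^1(\Gamma_\QQ,\mu_3)=\QQ^\times/\QQ^{\times3}.
\]
The line $T'/\Lambda$ is the unique $D$-stable complement. By \eqref{eq:extremal}, $n$ is nontrivial but is a cube in $\QQ_3$. It can thus be represented by a product of primes dividing $M$ that is $\pm1$ modulo $9$. As $M\leq13$, this forces $M=10$ and $n=10^{\pm1}$. Hence $f_3=4$ and $\delta=0$.

Let $p\in\{2,5\}$. Since $m_p=1$, inertia at $p$ is tame and fixes a plane. A generator $\gamma$ therefore acts as $1+c\,h(\cdot,x_p)x_p$, where $c\in\OO$ and $x_p\in T$ is primitive. Then
\[
  \gamma_{31}=h(\gamma e_1,e_1)=c\,h(e_1,x_p)\overline{h(e_1,x_p)} .
\]
As $n$ is ramified at $p$, we have $w(\gamma_{31})=1$. So $w(c)=1$, and $h(e_1,x_p)$ is a unit.

In particular $\Tb$ is unramified outside $3$. Thus $F=\QQ$, and $\Gamma_K$ acts on $\Tb$ through a group of order $1$ or $3$. In the second case the corresponding field is $K(\sqrt[3]{\zeta^i3^j})$, and Lemma \ref{lem:wild}(c) shows that it is $K(\sqrt[3]{\zeta})$. The prime $2$ is inert in this field. Its Frobenius in $\Gamma_K$ then acts on $\Tb$ as an isometry of order $3$, which has only one stable line. But it preserves both $l$ and the line spanned by $x_2$, and these differ because $h(e_1,x_2)$ is a unit. So $\Gamma_K$ acts trivially on $\Tb$.

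Now $\gamma\mapsto(\gamma-1)/\lambda$ is a homomorphism $\Gamma_K\to\operatorname{End}(\Tb)$. Let $\Xi_\lambda,\Xi_2,\Xi_5$ be its values on the local Artin symbols of $\zeta$ at the primes $\lambda,2,5$ of $K$. By reciprocity, $\Xi_\lambda+\Xi_2+\Xi_5=0$. Since $\zeta$ is not a cube in $\FF_4$ or $\FF_{25}$, we have $\Xi_p=\pm h(\cdot,x_p)x_p$ for $p=2,5$. Lemma \ref{lem:line} gives $\Xi_\lambda e_1=0$. Therefore $\Xi_2e_1=-\Xi_5e_1\neq0$. This implies $x_2\equiv\pm x_5\pmod\lambda$, then $\Xi_2=-\Xi_5$, and finally $\Xi_\lambda=0$.

So the Artin symbol of $\zeta$ at $\lambda$ acts trivially on $T/3T$. It fixes $\sqrt[3]{\Delta}$ by Lemma \ref{lem:det}, and hence $\sqrt[3]2$ by Lemma \ref{lem:wild}(a). By reciprocity the Artin symbol of $\zeta$ at $2$ fixes $\sqrt[3]2$ as well. This is false, because $\zeta$ is not a cube in $\FF_4$.
\end{proof}

\begin{proposition}\label{prop:ordbound}
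We have $M=8$, $\epsilon=4$, $\delta=1$ and $F=\QQ(\sqrt{-2})$. Moreover $\Delta$ is a cube, and $V$ is unramified outside $3$ as a representation of $\Gamma_L$.
\end{proposition}

\begin{proof}
The field of definition $F'$ of $l$ embeds in $\QQ_3$, and $F'\neq\QQ$ by Lemma \ref{lem:unstable}. Suppose that $\Gamma_L$ acts nontrivially on $\Tb$. Then the image of $\Gamma_\QQ$ in $S_4$ has a normal subgroup of order $3$. So $F'$ is cubic and $\Tb\cong\St(\QQ\times F')\otimes\xi$ for a character $\xi$. This character occurs twice as a composition factor, so it is trivial on $\Gamma_K$ by \eqref{eq:factors}. Now \eqref{eq:disc} and $F'\subset\QQ_3$ give $d_{F'}\mid3M$. There is no such cubic field.

Hence $F'\subset L$, which means that $F'=F$ is a quadratic field in which $3$ splits. It follows that $d_F\in\{-8,-11,13\}$, $M=|d_F|$ and $f_3\leq5$.

Fix $\tau\in\Gamma_K\setminus\Gamma_L$. Distinct isotropic lines of $\Tb$ are not orthogonal. So we may choose $e_2,e_3\in T$ anew, with the same orthogonality relations, such that $e_3$ is a multiple of $\tau e_1$. Modulo $\lambda$, the group $\Gamma_\QQ$ now preserves the decomposition $\langle e_1,e_3\rangle\oplus\langle e_2\rangle$. Therefore
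\[
  \theta(\gamma)=\gamma_{22}\bmod 3
\]
is a cocycle on $\Gamma_\QQ$ with values in $(\OO/3)^\times=\mu_6$. Modulo $\lambda$, the trace of $\tau$ is $0$ on the first summand and $1$ on $\Tb$. Thus $\Gamma_K$ fixes $e_2$ modulo $\lambda$, and $\theta|_{\Gamma_K}$ is the cubic Kummer character of a rational number $n$.

Let $p$ be the prime dividing $M$. The representations $V$ and $\chi$ have the same conductor and the same Swan conductor at $p$, so $I_p$ fixes a plane in $V$. Hence $T^{I_p}$ maps onto the plane $\Tb^{I_p}$. So $I_p$ fixes a vector congruent to $e_2$ modulo $\lambda$, which shows that $\theta$ is unramified at $p$. We may therefore take $n$ to be a power of $3$.

An element $\gamma\in I_K$ is upper triangular with $\gamma_{11}=\kappa(\gamma)\equiv1\pmod3$ and $\gamma_{33}=1$. So $\theta(\gamma)\equiv\det\gamma$. By Lemma \ref{lem:det}, $\Delta$ is a power of $3$ times a cube in $K_1$. Then $2\Delta$ is not a cube in $\QQ_3$, and $\delta>0$. By \eqref{eq:table} this leaves $\epsilon=4$, $\delta=1$ and $M=8$.

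Lemma \ref{lem:wild}(b) now shows that $\Delta$ is a cube in $K_1$. By Lemma \ref{lem:tame} it is also a power of $2$ times a rational cube. So it is a rational cube, and $\det V=\kappa\eta_1\chi$. Wild inertia at $2$ acts nontrivially on $V/V^{I_2}$, so $V$ is the direct sum of $V^{I_2}$ and an $I_2$-stable line. On this line $I_2$ acts by $\det V$, that is, by $\chi$. This proves the last claim.
\end{proof}

\subsection{The case of equality}

We keep the basis chosen in the last proof. Let $V'$ be the span of $e_1,e_3$, and $V''$ that of $e_2$.

\begin{lemma}\label{lem:split}
The decomposition $V=V'\oplus V''$ is $\Gamma_\QQ$-stable, and $\Gamma_K$ acts on $V''$ by $\eta_1$.
\end{lemma}

\begin{proof}
The three quadratic subfields of $L=\QQ(\sqrt{-2},\sqrt{-3})$ have class number $1$, so that of $L$ is prime to $3$. The cyclic cubic extensions of $L$ unramified outside $3$ are thus given by the units of $\OO_L[1/3]$ modulo cubes, a space of dimension $4$.

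Embed $L$ in $\QQ_3(\zeta)$ such that $\sqrt{-2}\equiv4\pmod9$. We claim that
\[
  3,\qquad 1+\sqrt{-2},\qquad \zeta,\qquad 5+2\sqrt6
\]
are independent modulo cubes in $\QQ_3(\zeta)$. Conjugation over $\QQ_3$ fixes the first two and inverts the last two. The first two are independent because $1+\sqrt{-2}\equiv5\pmod 9$. The last two are independent because cubes of units are $\pm1$ modulo $9$, while $5+2\sqrt6\equiv5\pm\lambda$ is not congruent to a root of unity modulo $9$.

Consequently no prime above $3$ splits in any of these extensions. The image of $\Gamma_L$ on $V$ is a pro-$3$ group unramified outside $3$, and its maximal open subgroups are normal of index $3$. So it equals the image of $D\cap\Gamma_L$. Thus $\Gamma_F=D\Gamma_L$ preserves the line spanned by $e_1$, and $\Gamma_\QQ$ permutes the lines spanned by $e_1$ and $e_3$. This proves the first claim.

The character of $\Gamma_K$ on $V''$ is trivial modulo $\lambda$, hence unramified at $2$. On $I_K$ it equals $\kappa^{-1}\det V=\eta_1$. Its quotient by $\eta_1$ is everywhere unramified, and therefore trivial.
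\end{proof}

\begin{proposition}\label{prop:ord}
A small curve of type (b), (d) or (e) with $\epsilon\leq5$ is isomorphic to $Y_{100}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a triple cover of an elliptic curve.} As $\eta_1$ ramifies only at $\lambda$, we have $\eta_1(I_K)=\eta_1(\Gamma_K)$. This group contains the Frobenius values $1+3\zeta$ and $1+3\zeta^2$ at the primes above $7$. Choose $\gamma_0\in I_K$ mapping to their quotient. Then $\kappa(\gamma_0)=1$, so $\gamma_0$ is the identity on $V'$, while $w(\eta_1(\gamma_0)-1)=3$.

By Lemma \ref{lem:split} and Faltings' isogeny theorem \cite{Faltings}, there is a nonzero homomorphism $E_1\to J$ over $K$. Its image $E$ satisfies $V_3E=(\gamma_0-1)V=V''$. So $E$ is defined over $\QQ$ and stable under $\sigma$. The complementary surface $B\subset J$ has $V_3B=V'$. Let $d$ be the degree of
\[
  \pi:Y\to E'=J/B,\qquad P\mapsto[P-\infty].
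\]
Then $\pi^*$ identifies $E'$ with $E$, and $E\cap B=E[d]$.

Since $E$ already has Swan conductor $1=\delta$, the group $I^+$ acts trivially on $B[\ell]$ for $\ell\neq3$. It acts on $E[\ell]$ through $\mu_3$, without fixed vectors. So $d$ is a power of $3$. Moreover $\gamma_0$ fixes $E[d]\subset B$, so $d$ divides $\lambda^3$. Hence $d=3$.

\emph{Step 2: an equation.} The map $\pi$ commutes with $\sigma$ and induces a map of degree $3$ from the $x$-line to $E'/\sigma$. The cover $E'\to E'/\sigma$ has three branch points, all with the same monodromy, and $Y$ is its normalized pullback. So the branch points of $Y$ are the points of ramification index $1$ or $2$ in the three corresponding fibers. The roots of $f$ have one of these indices and $\infty$ has the other. A fiber has at most one point of index $2$. Hence the fibers have types $(2,1)$, $(1,1,1)$ and $(3)$, and $\infty$ is the double point.

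In particular each fiber is rational. Move the triple point to $0$, and the simple point of the first fiber to $1/9$. The map of lines becomes $(1-9x)/x^3$, up to a change of coordinate on the target. So $Y$ is the cubic twist of some $Y_s$ by an element $c\in\QQ^\times$. The curve $E'$ is the corresponding twist of $E_1$. As $\Gamma_K$ acts on its Tate module by $\eta_1\equiv1\pmod3$, the element $c$ is a cube. Thus $Y\cong Y_s$. Putting $t=108-s$, we compute from \eqref{eq:Ys} that
\begin{equation}\label{eq:Deltas}
  \Delta\equiv27t/s^3\pmod{\QQ^{\times12}}.
\end{equation}
Since $\Delta$ is a cube, so is $t$.

\emph{Step 3: $t$ is an integer.} If $v_p(t)<0$, then $v_p(s)\leq-3$. On the circle $v_p(x)=1/4$, the right side of \eqref{eq:Ys} has the form $s^2x^3(1+z)$ with $v_p(z)>0$, and $v_p(z)>3/2$ if $p=3$. So the cover splits geometrically over this circle. The circle separates the roots of $sx^3-9x+1$ from $\infty$, so the stable reduction has loops. But $J$ has potentially good reduction everywhere by Proposition \ref{prop:ordbound}.

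\emph{Step 4: the value of $t$.} By Step 2 the three points of $E[\lambda]$ are rational. So the determinant of $(J/E)[\lambda]=J[\lambda]/E[\lambda]$ is the character of $\QQ(\sqrt\Delta)$. The lattice $T_3(J/E)\subset V'$ is the dual of $T_3B$ and contains it with index $9$. Its second exterior power over $\OO$ is therefore generated by $\lambda^{-1}e_1\wedge e_3$. The group $D$ acts on $e_1\wedge e_3$ by $\gamma_{11}\gamma_{33}\equiv1\pmod\lambda$. We conclude that $\QQ_3(\sqrt\Delta)=\QQ_3(\lambda)$.

Since $K(\sqrt\Delta)=L$, this gives $\Delta\in6\,\QQ^{\times2}$. By \eqref{eq:Deltas} we obtain $t(108-t)\in2\,\QQ^{\times2}$. In particular $0<t<108$, so $t\in\{1,8,27,64\}$. Only $t=8$ satisfies the condition, and then $s=100$.
\end{proof}

\section{Three elliptic components}\label{sec:three}

In this section $Y$ has type (c) and $\epsilon=4$. We first describe $f$ over $K_1$, and then show that $Y$ cannot be small.

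\subsection{The local structure}

Translate $x$ so that the roots of $f$ have sum $0$. If $f$ is irreducible over $K_0$, then over $K_1$ it has conjugate factors
\begin{equation}\label{eq:qq}
  q=(x-\mu)^2-\beta,\qquad \bar q=(x+\mu)^2-\bar\beta,
\end{equation}
with $w(\beta)$ odd. We write $R$ for their resultant, so that $\Delta=16\beta\bar\beta R^2$. The symbol $O(z)$ denotes an element of valuation at least that of $z$.

\begin{lemma}\label{lem:local}
One of the following holds.
\begin{enumerate}[(i)]
\item $f$ has an irreducible cubic factor over $K_0$, $v(d_A)=3$, and $3\nmid v(\Delta)$.
\item $f$ is irreducible over $K_0$, and $R/4$ is a cube in $K_1$.
\item $f$ is irreducible over $K_0$, $w(\beta)>2w(\mu)$, and some element of the form $4\beta\mu^2(1+O(\beta/\mu^2))$ is a cube in $K_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\epsilon<6$, there is an elliptic tail $W$ whose stabilizer in $I$ acts trivially on it. By Section \ref{sec:types} this stabilizer lies in $I_K$. It has index at most $3$, so it equals $I_K$. Let $W'$ be the conjugate tail. The points that specialize to $W$ or $W'$ away from the nodes form the preimages of two disjoint conjugate discs in the $x$-line. These discs contain no branch point, since $\sigma$ fixes only the node of each tail.

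One of these preimages has a $K_1$-point. Indeed, $J[2]$ is the product of the $2$-torsion groups of the tails. Choose $\xi\in J[2]$ with nonzero components on $W$ and $W'$ and zero on the third tail. Then $I_K$ fixes $\xi$, so $\xi+3\infty$ is represented by an effective divisor of degree $3$ over $K_1$. This divisor meets both preimages. In one of them it has degree $1$, and that point is $K_1$-rational. We may assume that it specializes to $W$.

Write its $x$-coordinate as $x_0=x'+x''\lambda$ with $x',x''\in K_0$. Then $x''\neq0$, and $f(x_0)$ is a nonzero cube in $K_1$. Define a coordinate $X$ by $x=x'+x''\lambda X$. Let $H(X)$ be $f$ divided by one of its coefficients in $X$ of least valuation. The valuations $w$ of the coefficients of $H$ alternate in parity, so the reduction $\overline H$ is even or odd. Also, $H(1)/H(-1)$ is a cube in $K_1$.

The disc belonging to $W$ contains $X=1$ but not $X=-1$. So the preimage of the residue disc $X\equiv1$ has positive genus. This has two consequences:
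\begin{itemize}
\item $\overline H{}'(1)=0$;
\item if $H=X^m(1+\lambda^kG)$ with $m\in\{0,3\}$, $k\geq1$, and $G$ an integral Laurent polynomial, then $k\leq2$ and $\overline G{}'(1)=0$.
\end{itemize}
Indeed, otherwise $y^3=H$ would have a model that is smooth above $X\equiv1$. For the second claim one substitutes $y=X^{m/3}(1+\lambda^{\min(k/3,1)}y_1)$.

If $\overline H$ is a cube, then it equals $X^3$ or $1$. We then choose $k$ such that $\overline G\neq0$. Note that $G$ has no constant term and that $\overline G$ has the parity of $k$. If $k=1$, then $\overline G(1)=0$, because $H(1)/H(-1)$ is a cube.

\emph{Case 1: $\overline H=X^3$.} For $k=2$, $\overline G$ would be a multiple of $X^{-2}$, contradicting $\overline G{}'(1)=0$. So $k=1$, and the two conditions show that $\overline G$ is a multiple of $X+X^{-1}+X^{-3}$. Thus $H$ has one root with $w(X)=-1$ and three conjugate roots with $w(X)=1/3$. At the latter $w(H')=4/3$, so their differences have $w=2/3$. The cubic extension they define has break $1/2$, which gives $v(d_A)=3$. Also $v(\Delta)\equiv-1\pmod6$. This is (i).

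\emph{Case 2: $\overline H=1$.} For $k=1$, $\overline G$ would be a combination of $X$ and $X^3$ with a double zero at $1$, hence zero. So $k=2$, and $\overline G$ is a multiple of $X^4-2X^2$. The roots have $v(X)=-1/4$, so $f$ is irreducible over $K_0$. After a translation by $O(\lambda)$, the monic multiple of $H$ is
\[
  X^4+c_2X^2+c_3X+c_4=(X^2+rX+s_1)(X^2-rX+s_2),
\]
where $c_2=-2+O(\lambda)$, $c_3=O(\lambda)$ and $w(c_4)=-2$. The point $x_0$ becomes $X_0=1+O(\lambda)$.

The element $r\in K_1$ is integral, being a sum of two roots. From $(s_1-s_2)^2=(c_2+r^2)^2-4c_4$ and $r(s_2-s_1)=c_3$ we get $w(r)\geq2$. So the resultant of the two factors is
\[
 R_1=(s_1-s_2)^2+2r^2(s_1+s_2)=c_2^2-4c_4+O(\lambda^4).
\]
The value of the quartic at $X_0$ is
\[
 (X_0^2+c_2/2)^2+c_3X_0+c_4-c_2^2/4=-\tfrac14R_1\,(1+O(\lambda^3)).
\]
The ratio $f(x_0)/R$ is invariant under affine changes of coordinate. This proves (ii).

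\emph{Case 3: $\overline H$ is not a cube.} An odd polynomial of degree at most $3$ with a critical point is a cube in characteristic $3$. So $\overline H$ is even, and up to a scalar it is $(X^2-1)^2$ plus a constant. Its critical points $0,\pm1$ are simple and lift to critical points of $H$ in $K_1$.

Around each of them write $H=a_0+a_2Z^2+\cdots$, where $a_2$ is a unit. Put $Z=\rho z$ with $\rho^2=\lambda^3a_0/a_2$, and $y=a_0^{1/3}(1+\lambda y_1)$. Then $y^3=H$ reduces to the elliptic curve $y_1^3-y_1=z^2$. These are the three tails, and $W$ belongs to the critical point $X_1\equiv1$.

As $I_K$ acts trivially on $W$, it fixes the corresponding $\rho$. So $w(a_0)$ is odd. Hence $H$ has two roots congruent to $1$ that generate the ramified quadratic extension of $K_1$, and two conjugate roots congruent to $-1$. Thus $f$ is irreducible over $K_0$, and $w(\beta)>2w(\mu)$. Label the factors so that $q$ belongs to $W$. By \eqref{eq:qq}, the critical point is $x_1=\mu+O(\beta/\mu)$, and $f(x_1)=-4\beta\mu^2(1+O(\beta/\mu^2))$. Since $x_0$ lies in the disc belonging to $W$, we have $f(x_1)/f(x_0)=1+O(\lambda^3)$. This proves (iii).
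\end{proof}

\subsection{A descent over the field of discriminant $189$}

Let $\varepsilon$ and $\varepsilon'$ be roots of $X^2-\zeta X+1$ and $X^2-\zeta^2X+1$. The discriminant $\zeta^2-4$ has norm $21$, so $K(\varepsilon)$ is the quartic field of discriminant $189$. Its Galois closure $\Omega=K(\varepsilon,\varepsilon')$ is biquadratic over $K$, with third intermediate field $K(\sqrt{21})$.

There is one prime $\fP$ of $\Omega$ above $3$, and it has ramification index $4$. There is also only one prime of $\Omega$ above each prime of $K$ dividing $7$. Indeed, at such a prime one of $\zeta^2-4$ and $\zeta-4$ is a uniformizer, and the other reduces to the nonsquare $5$.

\begin{lemma}\label{lem:units}
Let $z\in\Omega^\times$ have valuation divisible by $3$ at every prime. Suppose that in $\Omega_\fP^{\rm nr}$ it is a cube times an element congruent to $1$ modulo $\fP^3$. Then $z$ is a cube in $\Omega$.
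\end{lemma}

\begin{proof}
The three intermediate fields of $\Omega/K$ have discriminants $189$, $189$ and $441$. Their Minkowski bounds are less than $4$, and less than $3$ for the first two, so they have class number $1$. Hence the class number of $\Omega$ is prime to $3$, and we may assume that $z$ is a unit.

The units modulo cubes form a space of dimension $4$, in which the condition at $\fP$ defines a $\Gal(\Omega/K)$-stable subspace. The units $\zeta$, $-\varepsilon$, $-\varepsilon'$ and $(5+\sqrt{21})/2$ are eigenvectors for the four different characters of this group. They differ from $1$ by elements of $\fP$-adic valuation $2,1,1,2$. So none of them satisfies the condition. They therefore form a basis, and the subspace is zero.
\end{proof}

\begin{proposition}\label{prop:three}
There is no small curve of type (c) with $\epsilon=4$.
\end{proposition}

\begin{proof}
Let $Y$ be such a curve. In case (i) of Lemma \ref{lem:local} we have $\delta\geq3$, hence $M\leq2$ and $|d_A|=27$. This is impossible, since $A$ has a factor of degree at least $3$.

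In the other cases $A$ is a field with $v(d_A)=3$. So $d_A=189$ and $M=7$. Then $\delta\leq1$, and $3\mid v(\Delta)$. The factorization \eqref{eq:qq} is defined over $K$, and $f$ has splitting field $\Omega$. Let $\alpha_1,\alpha_2$ be the roots of $q$.

\emph{Claim 1: for $i\leq2<j$, the valuation of $\alpha_i-\alpha_j$ is divisible by $3$ at every prime $\neq\fP$ of $\Omega$.}
By Lemma \ref{lem:tame} it suffices to consider a prime above $7$. It is fixed by $\Gal(\Omega/K)=\langle(1\,2),(3\,4)\rangle$. So the four differences have the same valuation, which is the minimum $e$, and there is no triple. Say that inertia acts by $(1\,2)$, and suppose that $3\nmid e$. Since $m_7=1$, Lemma \ref{lem:tame} shows that there are two twins. Inertia acts nontrivially on the central elliptic component. It also acts nontrivially on the tail of $\{\alpha_1,\alpha_2\}$, where it swaps two ramification points. It fixes the nodes, so $m_7\geq2$. This contradiction proves the claim.

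In particular, $R$ is a power of $3$ times a rational cube. This excludes case (ii), so we are in case (iii). Both $w(\beta)+2w(\mu)$ and $w(\Delta)=2w(\beta)+8w(\mu)$ are divisible by $3$. Hence so are $w(\beta)$ and $w(\mu)$, and $w(\beta/\mu^2)\geq3$. Now $R=16\mu^4(1+O(\lambda^3))$ has valuation divisible by $3$, so it is a rational cube. It follows that $2\mu$ is a cube in $K_1$, and by (iii) so is $\beta$. As $w(\beta)$ is odd, we obtain
\begin{equation}\label{eq:beta}
  \beta\in\lambda^3K_1^{\times6}.
\end{equation}

Furthermore $q(\alpha_3)=4\mu^2(1+O(\sqrt\beta/\mu))$, and $\sqrt\beta/\mu$ has $\fP$-adic valuation at least $3$. By Claim 1 and Lemma \ref{lem:units}, $q(\alpha_3)$ is a cube in $\Omega$, and hence in the subfield $A'=K(\alpha_3)$ of index $2$. So the elliptic curve
\[
  E=E_{4\beta}:\; u^2=y^3+\beta
\]
has a point $P\in E(A')$ with $u(P)=\alpha_3-\mu$.

\emph{Claim 2: $E(A')=\lambda E(A')$.}
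The kernel of $\lambda$ is generated by the point $(y,u)=(0,\sqrt\beta)$, and $\Omega=A'(\sqrt\beta)$. So Kummer theory embeds $E(A')/\lambda E(A')$ into the group of classes $z\in\Omega^\times/\Omega^{\times3}$ whose norm to $A'$ is a cube. We check the hypotheses of Lemma \ref{lem:units} for $z$ in the image.

At primes not dividing $21$, the element $4\beta=(\alpha_1-\alpha_2)^2$ is a sixth power in an unramified extension. There $E$ has good reduction, so the valuation of $z$ is divisible by $3$. Above $7$ and $3$ the same follows from the norm condition, because these primes do not split in $\Omega/A'$.

By \eqref{eq:beta}, $E$ is isomorphic over $K_1$ to $y^3=1+\lambda^3u^2$, which has good reduction. Dividing a point by $\lambda$ on the smooth model gives a finite flat algebra of rank $3$ with different $(\lambda)$. So the discriminant of $\Omega_\fP(\sqrt[3]z)/\Omega_\fP$ divides $\fP^6$, and its conductor exponent is at most $3$. The cube root of a unit differing from $1$ by an element of valuation $i\in\{1,2\}$ gives conductor exponent $7-i$. Hence $z$ satisfies the condition at $\fP$, and the claim follows.

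By the Mordell--Weil theorem, $E(A')$ is thus finite of order prime to $3$. But $w(u(P))=w(\mu)<w(\sqrt\beta)$. After scaling the equation of $E$ to $u^2=y^3+1$ over $\overline{\QQ}_3$, the point $P$ is therefore nonintegral. So it is a nonzero point of the formal group, which has no torsion of order prime to $3$. This is a contradiction.
\end{proof}

\section{The case $\epsilon=6$ and the main theorem}\label{sec:six}

A small curve with $\epsilon=6$ has $M\leq4$ and $\delta\leq2$. We exclude such curves by finding too much wild ramification in $J[2]$.

\subsection{Bitangents}

Let $F$ be a field of characteristic $0$ containing a root of $f$. Choose a coordinate $X$ on $\PP^1_F$ in which the roots of $f$ become $\infty$ and the roots of a cubic $g=X^3+aX+b$. Let $t\in F$ be the $X$-coordinate of $x=\infty$. Multiplication by $3$ on $z^2=g(X)$ is given on $X$ by $\phi/\psi^2$, where
\begin{align*}
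\psi&=3X^4+6aX^2+12bX-a^2,\\
\phi&=X^9-12aX^7-96bX^6+30a^2X^5-24abX^4+(36a^3+48b^2)X^3\\
&\qquad+48a^2bX^2+(9a^4+96ab^2)X+8a^3b+64b^3 .
\end{align*}
We put $\Phi=\phi-t\psi^2$.

The odd theta characteristic $2\infty$ defines a quadratic form on $J[2]$. Its $27$ nonzero zeros correspond to the bitangents of $Y$ other than the line at infinity. The form is $\sigma$-invariant, so it comes from a Hermitian form over $\FF_4$, which has nine isotropic lines.

\begin{lemma}\label{lem:nine}
The roots of $\Phi$ are in $\Gamma_F$-equivariant bijection with the isotropic lines of $J[2]$.
\end{lemma}

\begin{proof}
Consider the elliptic curve $z^2=f(x)$, with origin above $X=\infty$, and let $\pm Q$ be its two points above $x=\infty$. The roots of $\Phi$ are the coordinates $X(P)$ of the nine points with $3P=Q$. They are distinct because $2Q\neq0$.

The divisor $3(P)-2(Q)-(-Q)$ is principal. By its poles and its lack of symmetry, it is the divisor of a function $z+q(x)$ with $q$ quadratic. Taking norms gives $f-q^2=r^3$, where $r\neq0$ is a polynomial of degree at most $1$ whose zero in $\PP^1$ is $x(P)$. The three lines $y=\zeta^ir(x)$ are bitangents. They form a $\sigma$-orbit and determine $x(P)$. So we obtain each of the nine orbits exactly once.
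\end{proof}

\begin{lemma}\label{lem:cube}
Suppose that $\Delta$ is a cube and $\delta\leq2$. Then $u_1=1/2$, and the orbits of $I^+$ on the isotropic lines of $J[2]$ have length at most $3$.
\end{lemma}

\begin{proof}
The determinant of $J[2]$ has break $1/2$, so $u_1\geq1/2$. If $u_1>1/2$, then $u_2<u_1$ by \eqref{eq:swan}, and the determinant would have break $u_1$. So $u_1=1/2>u_3$.

The break decomposition of $J[2]$ is therefore a nontrivial orthogonal decomposition. The diagonal matrices form the Sylow $3$-subgroup of the unitary group of $\FF_4^2$. Hence $I^+$ acts diagonally in some orthonormal basis of $J[2]$. An isotropic vector has exactly two nonzero coordinates in such a basis, and each coordinate plane contains three isotropic lines.
\end{proof}

\subsection{Excluding the remaining curves}

Let $i_2,i_3$ be the classical invariants of the quartic $f$, normalized by $4i_2^3-i_3^2=27\Delta$. The $j$-invariant of its four roots is $j=256\,i_2^3/\Delta$.

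\begin{lemma}\label{lem:j}
Let $Y$ be small with $\epsilon=6$. Modulo sixth powers and powers of $-27$ we have $\Delta\in\{1,4,16,-4\}$. Moreover $j\in\{0,1728,6912,-13824\}$, and there are no twins or triples at any prime $p\geq5$.
\end{lemma}

\begin{proof}
We have $6\mid v_p(\Delta)$ for $p\geq5$ by Lemma \ref{lem:tame}, and $3\mid v(\Delta)$ by Lemma \ref{lem:wild}. As $8\nmid d_A$, the valuation $v_2(\Delta)$ is even. So $\Delta$ is equivalent to $\pm4^k$ with $0\leq k\leq2$. If $M\leq2$, then $A$ is unramified at $2$ and the sign is positive. If $M=4$, then $\delta=0$, and $k=1$ by Lemma \ref{lem:wild}(a).

The point $(4i_2,4i_3)$ lies on $y^2=x^3-432\Delta$. This curve is isogenous to $y^2=x^3+k'$ with $k'\in\{16,1,4,-1\}$. These curves have conductors $27,36,108,144$ and rank $0$ \cite{Cremona}. So our point is torsion. Up to scaling, the rational torsion points with $xy\neq0$ on curves $y^2=x^3+k'$ are $(12,\pm36)$ for $k'=-432$ and $(2,\pm3)$ for $k'=1$. This gives the four values of $j$. A twin at $p\geq5$ would force $v_p(j)<0$, and triples are excluded by Lemma \ref{lem:tame}.
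\end{proof}

\begin{proposition}\label{prop:six}
There is no small curve with $\epsilon=6$.
\end{proposition}

\begin{proof}
Let $Y$ be such a curve. By Lemma \ref{lem:quartic} and \eqref{eq:disc}, $f$ is reducible.

If $f$ has a rational root, we choose $X$ over $\QQ$. The discriminant of $g$ equals $\Delta$ up to a sixth power. By Lemma \ref{lem:j} we can scale $X$ so that $g$ is one of
\[
  X^3-nX\ \ (n=\pm1,\pm3),\qquad X^3-n\ \ (n=1,2,4),\qquad X^3-6X+6,\qquad X^3-9X+9 .
\]
The five branch points remain distinct modulo every $p\geq5$. Hence
\begin{equation}\label{eq:unit}
  t\in\ZZ[1/6],\qquad g(t)\in\ZZ[1/6]^\times .
\end{equation}

If $f$ has no rational root, then $A$ is the product of $K$ and a quadratic field, since $M\leq4$. The cubic resolvent is then reducible, which excludes $j=6912$ and $j=-13824$. Also $\Delta\notin-3\QQ^{\times2}$, which excludes $j=0$. So $j=1728$.

\emph{Case 1: $j=1728$.} Here $\Delta=4i_2^3/27$, so $2\mid M$ by Lemma \ref{lem:tame}, and $\delta\leq1$. The polynomial $f$ splits over $K_1$. Over that field we rescale $g=X^3-nX$ to $X^3-X$, which replaces $t$ by a square root of $s=t^2/n$. Then
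\[
  \Phi=X(X^4+6X^2-3)^2-\sqrt s\,(3X^4-6X^2-1)^2 .
\]
We have $s\neq-1$. Indeed, $\sqrt{-1}$ is fixed by a symmetry of order $4$ of $\{\infty,0,\pm1\}$, so $s=-1$ gives a special curve.

Suppose that $f$ has a rational root. By \eqref{eq:unit}, $s$ and $1-s$ are units of $\ZZ[1/6]$, and $v_2(s)$ is even. The solutions of this unit equation come from $1+1=2$, $1+2=3$, $1+3=4$ and $1+8=9$. So $s$ or $1/s$ lies in $\{3,-3,3/4,4,9\}$. Using the symmetries $X\mapsto -X$, $X\mapsto1/X$ and $X\mapsto(X+1)/(X-1)$, we may assume that $v(\sqrt s)=1/e$ with $e\in\{1,2\}$.

Now $\Phi$ is Eisenstein over $K_0(\sqrt s)$. At a root, the dominant term of $\Phi'$ is $150X^4$. So the extension has different exponent $9e+4$, and its permutation representation has Swan conductor $9e-4$ over $K_0(\sqrt s)$. By Lemma \ref{lem:nine}, $u_1\geq(9e-4)/(8e)\geq5/8$. This contradicts $\delta\leq1$.

Suppose that $f$ has no rational root. The partition of the roots into two harmonic pairs is Galois stable. If the pairs were not those given by the two factors of $f$, they would be conjugate pairs $\{\alpha_1,\alpha_2\}$ and $\{\bar\alpha_1,\bar\alpha_2\}$ in $K$. Then $(\alpha_1-\alpha_2)/(\alpha_1-\bar\alpha_2)$ would have norm $2$, which is impossible. So after an affine change over $\QQ$, the roots are those of $(x^2+3)(x^2+2cx-3)$ with $c\in\QQ$.

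As there are no twins or triples, $c+\lambda$ is a unit at all primes above $p\geq5$. The coordinate $X=(x+\lambda)/(x-\lambda)$ gives $s=(c+\lambda)/(c-\lambda)$, which is therefore a root of unity different from $\pm1$. If $s=\zeta^{\pm1}$, then $c=\pm1$ and $f$ has a rational root. So $s=-\zeta^{\pm1}$ and $c=\pm3$. Then $\QQ(\sqrt3)$ is a factor of $A$, so $M=4$ and $\delta=0$.

Write $\sqrt s=i\zeta^{\pm1}$ with $i^2=-1$. We have $\Phi\equiv X^9-\sqrt s\pmod3$ and $\Phi(i)=64(i-\sqrt s)$. So $\Phi(X+i)$ is Eisenstein over $K_1$, contradicting $\delta=0$.

\emph{Case 2: $g=X^3-1$.} Write $t=r/q$ in lowest terms. By \eqref{eq:unit} we have $r^2+rq+q^2\in\{1,3\}$, so $t\in\{0,-1,-2,-1/2\}$. The symmetry $X\mapsto(X+2)/(X-1)$ of the four roots reduces us to $t\in\{0,-1\}$.

Here $\phi=(X^3-4)^3+108X^6$ and $\psi=3X(X^3-4)$. For a root $X$ of $\Phi$, put $z=(X^3-4)/(3X^2)$. Then
\[
  z^3-3tz^2+4=0,\qquad (X-1)(X+2)^2=3(z+1)X^2 .
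\]
The first equation is Eisenstein in $z+1$. The second then gives $v(X-1)=4/9$. So $I^+$ has an orbit of length $9$. As $\Delta$ is a cube, this contradicts Lemma \ref{lem:cube}.

\emph{Case 3: the other cubics.} If $g$ is $X^3-2$, $X^3-4$ or $X^3-6X+6$, then $4\mid d_A$, so $M=4$ and $\delta=0$. Lemma \ref{lem:wild}(a) excludes $X^3-4$.

For the three cubics that remain we claim that $v(t)\geq0$. Suppose that $t=r/q$ in lowest terms with $3\mid q$. By \eqref{eq:unit}, neither $q$ nor $G=r^3+arq^2+bq^3$ has a prime factor $\geq5$. Also $4\nmid G$ and $G\equiv\pm1\pmod9$. So, after changing the signs of $r$ and $q$, we have $G=1$, that is,
\[
  (r-1)(r^2+r+1)=-q^2(ar+bq).
\]
Here $ar+bq$ is divisible by $6$ or by $9$, while $r^2+r+1$ is odd and not divisible by $9$. So $2q^2$ or $3q^2$ divides $r-1$. Moreover $r\neq1$, since $a+bq\neq0$. Therefore $|r|\geq2q^2-1>5|q|$, which gives $|G|>|r|^3/2>1$. This proves the claim.

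Let $X$ be a root of $\Phi$. For $g=X^3-2$ we have $\phi=(X^3-8)^3+216X^6$ and $\psi=3X(X^3-8)$. So $z=(X^3-8)/(3X^2)$ satisfies $z^3-3tz^2+8=0$. Both $z$ and $X$ are units. Hence $v(X^3-8)=1$ and $v(X-2)=1/3$. For $g=X^3-6X+6$, the Newton polygon of $\Phi$ gives $v(X)=1/3$. Both conclusions contradict $\delta=0$.

Finally let $g=X^3-9X+9$. Its discriminant is $3^6$, so Lemma \ref{lem:cube} applies. The Newton polygon of $\Phi$ gives $v(X)=2/3$. Comparing coefficients, we find $v(\phi(X)-g(X)^3)\geq23/3$. Since $\psi=3(X-3)(g+3X^2)$, the equation $\phi(X)=t\psi(X)^2$ yields
\[
  3\,v(g(X))\geq\min\{23/3,\;10/3+2\,v(g(X))\}.
\]
So $v(g(X))\geq23/9>5/2$, and $X$ differs from a root of $g$ by an element of valuation $>5/6$. The differences of the roots of $g$ have valuation $1$. Hence any two roots of $\Phi$ satisfy $v(X-X')>5/6$.

By Lemma \ref{lem:cube}, $X$ generates a cyclic cubic extension of a tame extension of $K_0$. The normalized valuation of $X$ in that field is prime to $3$. So, for a conjugate $X'\neq X$, the break of the extension is
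\[
  3\,\bigl(v(X'-X)-v(X)\bigr)>3\,(5/6-2/3)=1/2 .
\]
This contradicts $u_1=1/2$.
\end{proof}

\subsection{The smallest conductor}\label{sec:final}

\begin{theorem}\label{thm:main}
Let $Y$ be a Picard curve over $\QQ$. Then $N_Y\geq2^63^5=15552$. Equality holds if and only if $Y$ is isomorphic over $\QQ$ to
\[
  y^3=x(x-8)(x^2+38x-125).
\]
\end{theorem}

\begin{proof}
The displayed curve is $Y_{100}$, and it has conductor $2^63^5$ by Proposition \ref{prop:examples}. Conversely, suppose that $N_Y\leq2^63^5$. Special curves have conductor at least $2^63^6$ by \cite[Section 5.1]{BKSW}, so $Y$ is small. Proposition \ref{prop:six} gives $\epsilon\leq5$. By the table in Section \ref{sec:types} and Proposition \ref{prop:three}, $Y$ has type (b), (d) or (e). Proposition \ref{prop:ord} now shows that $Y\cong Y_{100}$.
\end{proof}

\end{document}
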